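\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Se}{\mathcal{S}}
\newcommand{\He}{\mathcal{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Lg}{\mathcal{L}}
\newcommand{\br}{\bm{\rho}}
\newcommand{\bmu}{\bm{\mu}}
\newcommand{\bw}{\bm{w}}
\newcommand{\bU}{\bm{U}}
\newcommand{\dw}{\bm{d}_{W}}
\newcommand{\si}{\sum_{i=1}^2}

\begin{document}

\title[Dynamic self-consistent field system]{On the dynamic self-consistent field system for diblock copolymers: global solutions by minimizing movements}
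\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 35Q82, 35K65; Secondary: 49Q22, 82D60}
\keywords{Block copolymers; dynamic self-consistent field theory; minimizing movement scheme; Wasserstein distance; incompressibility}

\begin{abstract}
We consider the dynamic self-consistent field equations for a melt of diblock copolymers, modelled by continuous Gaussian chains. In dimension at most three, for compressible as well as incompressible melts, we prove that every datum of finite free energy gives rise to a global weak solution satisfying the free energy inequality. All large time limit points of this solution are strictly positive and solve the static self-consistent field equations. The solution is a limit of minimizing movements in a product of Wasserstein spaces. The proof rests on an $L^2$ bound for the pressure and on the stability of the density-to-field map in the presence of vacuum.
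\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}
This article concerns the dynamic self-consistent field system (DSCF-system in short), a standard model for the kinetics of microphase separation in diblock copolymers. The melt fills the torus $\T=\mathbb{R}^d/L\mathbb{Z}^d$, $d\le 3$, whose Lebesgue measure is normalized to have mass one. A molecule is a curve parametrized by $s\in[0,1]$. Its monomers are of the first type on $I_1=[0,\beta_1]$ and of the second type on $I_2=[\beta_1,1]$, where $0<\beta_1<1$ and $\beta_2:=1-\beta_1$. The monomer densities $\br=(\rho_1,\rho_2)$ evolve by
\begin{equation}\label{dscf}
\begin{cases}
\partial_t\rho_i=\nabla\cdot(\rho_i\nabla\mu_i),\qquad \mu_i=\chi\rho_{3-i}+p-w_i, & \text{in } \T\times(0,\infty),\\[2pt]
\rho_i=\dfrac1Z\displaystyle\int_{I_i}q\,q^\dagger\,ds, & \text{in } \T\times(0,\infty),\\[6pt]
\rho_i(\cdot,0)=\rho_i^0,\qquad i=1,2.
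\end{cases}
\end{equation}
At each time $t$, the propagators $q,q^\dagger$ solve the Edwards equations
\begin{equation}\label{edwards}
\partial_sq=\Delta q-w_iq,\qquad -\partial_sq^\dagger=\Delta q^\dagger-w_iq^\dagger\quad(s\in I_i),\qquad q|_{s=0}=q^\dagger|_{s=1}=1,
\end{equation}
and $Z=\int_\T q|_{s=1}$. Here $\mu_i$ is the chemical potential of the $i$-th type and $\chi\ge0$ measures the repulsion between the types. The pressure $p$ depends on a modulus $\kappa\in(0,\infty]$:
\begin{equation}\label{law}
p=\kappa(\rho_1+\rho_2-1)\quad\text{if }\kappa<\infty,\qquad\qquad \rho_1+\rho_2=1\quad\text{if }\kappa=\infty .
\end{equation}
In the {\it incompressible} case $\kappa=\infty$, the pressure is a Lagrange multiplier. The fields $\bw=(w_1,w_2)$ are not given by any formula. They are whatever is needed to make an ideal chain reproduce the current densities, so an inverse problem has to be solved at every instant.

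The static theory, in which $\mu_1,\mu_2$ are constant, goes back to Edwards and Helfand \cite{Edw,Hel} and is the basis of the theoretical phase diagram of block copolymers \cite{MS,Fre}. Its dynamic version, also called dynamic mean-field density functional theory, was introduced by Fraaije \cite{Fra}. See \cite{MVF} for the compressible model and \cite{QS,BCS} for comparisons with particle simulations. For $\kappa=\infty$ we follow Otto and E \cite{OE}, in that the total flux is only required to be divergence free.

In spite of its wide use in computations, we are not aware of any existence theorem for \eqref{dscf}, in any dimension. The mathematical literature usually replaces \eqref{edwards} by an explicit approximation, such as the Ohta--Kawasaki functional \cite{CR}. For square gradient energies, the incompressible evolution was constructed by Canc\`es, Matthes and Nabet \cite{CMN}. Closer to our implicit energy are the gradient flows of entropic transport costs with finitely many marginals \cite{CCL}, and the nonlocal quantum drift-diffusion model. The latter corresponds to closed chains of a single type, and was solved in dimension one by Pinaud \cite{Pin}. A different dynamic theory follows the whole law of a chain in time \cite{FO}. It was justified for regular pair potentials by E and Shen \cite{ES}.

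The structure of \eqref{dscf} is best seen on the path space $\X=C([0,1];\T)$. Let $\R$ be the law of the Brownian motion with generator $\Delta$ and uniform starting point. A {\it chain law} is a probability density $g$ with respect to $\R$. Its entropy is $\He(g)=\int g\ln g\,d\R$, and its monomer densities $\bm\varrho(g)$ are defined by
\[
\si\int_\T w_i\,\varrho_i(g)\,dx=\int\Phi[\bw]\,g\,d\R,\qquad \Phi[\bw](X):=\si\int_{I_i}w_i(X_s)\,ds,
\]
for all bounded $\bw$. By the Feynman--Kac formula, the second line of \eqref{dscf} says that $\br=\bm\varrho(g_{\bw})$, where $g_{\bw}=e^{-\Phi[\bw]}/Z$. The {\it conformational entropy} and the {\it free energy} are
\begin{align}
\Se(\br)&=\inf\{\He(g)\ :\ \bm\varrho(g)=\br\},\label{S}\\
\F_\kappa(\br)&=\Se(\br)+\chi\int_\T\rho_1\rho_2\,dx+\frac\kappa2\int_\T(\rho_1+\rho_2-1)^2\,dx ,\notag
\end{align}
with the convention $\infty\cdot0=0$. When $\Se(\br)<\infty$, the infimum is attained at a unique chain law, the {\it optimal law} of $\br$. Formally, a solution obeys:
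\begin{itemize}
\item Conservation of the masses: $\int_\T\rho_i(t)\,dx=\beta_i$.
\item Dissipation of the free energy:
\[
\frac{d}{dt}\F_\kappa(\br)=-\D(\br,\bmu),\qquad \D(\br,\bmu):=\si\int\rho_i|\nabla\mu_i|^2\,dx .
\]
\end{itemize}
Since $\delta\Se/\delta\rho_i=-w_i$, the system is the gradient flow of $\F_\kappa$ in a product of two Wasserstein spaces. We will construct it by the minimizing movement scheme of \cite{JKO}.

At short scales \eqref{dscf} behaves like a degenerate equation of fourth order, and no maximum principle keeps $\rho_i$ positive. The notion of solution must therefore allow for vacuum, where the field $w_i$ acts as a hard wall. We call $\br$ {\it admissible} if $\F_\kappa(\br)<\infty$ and $\sqrt{\rho_i}\in H^2(\T)$. In that case $\rho_i$ is continuous and $\Omega_i:=\{\rho_i>0\}$ is open. For open sets $C,C'\subset\T$ we put
\[
\X(C,C')=\{X\in\X\ :\ X(I_1)\subset C,\ X(I_2)\subset C'\}.
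\]

\begin{Def}\label{defmu}
Let $\br$ be admissible. Fields $w_i\in L^2_{loc}(\Omega_i)$ {\it generate} $\br$ if the optimal law of $\br$ equals
\begin{equation}\label{gen}
\sum_{C,C'}z(C,C')\,\mathbf 1_{\X(C,C')}\,e^{-\Phi[\bw]}
\end{equation}
for some constants $z(C,C')\ge0$, where $C$ and $C'$ run over the connected components of $\Omega_1$ and $\Omega_2$.

A pair $\mu_i\in H^1_{loc}(\Omega_i)$ with $\D(\br,\bmu)<\infty$ is a {\it chemical potential} of $\br$ if there is $p\in L^2(\T)$, subject to \eqref{law}, such that the fields $w_i=\chi\rho_{3-i}+p-\mu_i$ generate $\br$. We extend $\nabla\mu_i$ by zero outside $\Omega_i$.
\end{Def}

\begin{Def}\label{defsol}
A curve $\br\in C([0,\infty);L^2(\T))^2$ is a {\it global weak solution} of the DSCF-system if, for almost every $t$, $\br(t)$ is admissible and has a chemical potential $\bmu(t)$, the fluxes $\rho_i\nabla\mu_i$ are locally integrable on $\T\times[0,\infty)$, and
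\[
\int_0^\infty\!\!\int_\T\big(\rho_i\,\partial_t\xi-\rho_i\nabla\mu_i\cdot\nabla\xi\big)\,dxdt+\int_\T\rho_i^0\,\xi(\cdot,0)\,dx=0
\]
for all $\xi\in C_c^\infty(\T\times[0,\infty))$ and $i=1,2$.
\end{Def}

At a time when both densities are positive, \eqref{gen} is just $g_{\bw}$, and we recover \eqref{dscf}--\eqref{edwards} as written. In general the densities determine the fields up to a constant on each component (Lemma \ref{unique}).

There are two main obstacles to the convergence of the scheme. The first is the pressure. The force balance expresses $p$ as a singular integral of the elastic stress of the chains. The free energy bounds this stress only in $L^1$, which is too weak to give a meaning to \eqref{edwards}. (In the related Br\"odinger problem, the pressure is constructed as a distribution \cite{Bar}.) We prove a bound in $L^2$ that is uniform in $\kappa$. The point is that $p-\Delta q^\dagger/q^\dagger$ is continuous across the junction of the blocks, and solves a backward Kolmogorov equation whose source is controlled by the dissipation.

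The second obstacle is the vacuum. The dissipation controls $\mu_i$ only up to a constant on each component of $\Omega_i$. There may be infinitely many components, and the constants may diverge along the approximation. It is then unclear whether the limit of the chain laws is optimal, or even determined by the limit densities. We prove that it is, by a truncation adapted to the diverging constants.

\subsection{Main results}
We prove the following theorem.

\begin{Th}\label{main}
Let $d\le3$, $\chi\ge0$, $\kappa\in(0,\infty]$ and $\F_\kappa(\br^0)<\infty$. Then the DSCF-system has a global weak solution $\br$ with the following properties.
\begin{itemize}
\item[(a)] Regularity: $\sqrt{\rho_i}\in L^\infty(0,\infty;H^1(\T))\cap L^4(0,T;H^2(\T))$ for every $T>0$.
\item[(b)] Free energy inequality: for every $T>0$,
\[
\F_\kappa(\br(T))+\int_0^T\D(\br(t),\bmu(t))\,dt\le\F_\kappa(\br^0).
\]
\item[(c)] Relaxation: the trajectory is relatively compact in $L^2(\T)^2$. Every limit point $\br^\infty$ as $t\to\infty$ is bounded below by a positive constant and solves the static equations. That is, for some $p\in L^2(\T)$ subject to \eqref{law},
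\[
\br^\infty=\bm\varrho(g_{\bw}),\qquad w_i=\chi\rho^\infty_{3-i}+p .
\]
\item[(d)] There is $c_d>0$ such that $\br(t)\to(\beta_1,\beta_2)$ whenever $\kappa=\infty$ and $\chi L^2<c_d$.
\end{itemize}
\end{Th}

By (c), the degenerate mobility cannot freeze the melt in a state with vacuum, even if the initial datum has one.

\begin{Rem}
Every smooth positive pair with masses $\beta_1,\beta_2$ has $\Se<\infty$. Indeed, take a smooth function $\lambda(s)$ with mean $0$ on $I_1$, mean $1$ on $I_2$ and values in $[-\epsilon,1+\epsilon]$. For small $\epsilon$, the densities $(1-\lambda)\rho_1/\beta_1+\lambda\rho_2/\beta_2$ are positive. They are therefore the marginals of a diffusion with bounded drift, whose law has finite entropy.
\end{Rem}

\begin{Rem}
We do not claim uniqueness of weak solutions, nor convergence of the whole trajectory outside case (d). The restriction to two blocks is used in Step 3 of the proof of Proposition \ref{stab}.
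\end{Rem}

Section 2 collects the facts on chain laws that we need. Section 3 sets up the scheme and its Euler--Lagrange equation. The second order estimate and the pressure bound are proved in Section 4, and the stability of chemical potentials in Section 5. We pass to the limit in Section 6 and prove (b), (c) and (d) in Section 7. The appendix lists the classical results that we quote.

\section{Notations and preliminaries}
We write $\|\cdot\|_r$ for the norm of $L^r(\T)$. Constants $C$ may depend on $d,L,\beta_1,\chi$, but never on $\kappa$ or on the time step.

\subsection{Wasserstein distance}
For densities $\rho,\eta$ of equal mass on $\T$, the quadratic Wasserstein distance is given by
\begin{equation}\label{dual}
\tfrac12d_W^2(\rho,\eta)=\max\Big\{\int\varphi\rho+\int\psi\eta\ :\ \varphi(x)+\psi(y)\le\tfrac12\operatorname{dist}(x,y)^2\Big\}.
\end{equation}
The maximum can be restricted to a fixed compact convex subset of $C(\T)^2$ consisting of Lipschitz pairs. For every maximizer, the map $x-\nabla\varphi(x)$ pushes $\rho$ to $\eta$, and $d_W^2(\rho,\eta)=\int|\nabla\varphi|^2\rho$; see \cite[Chapter 1]{San}. We set $\dw^2(\br,\bm\eta)=\sum_id_W^2(\rho_i,\eta_i)$.

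\subsection{Chains in an external field}
\begin{Lem}\label{kac}
For every $\lambda>0$, $\int e^{\lambda|\Phi[\bw]|}d\R$ is bounded when $\bw$ ranges in a bounded set of $L^2(\T)^2$. The conditional expectation of $|\Phi[\bw]|$ given $X_s=x$ is at most $C\|\bw\|_2$. If $\bw^n\rightharpoonup\bw$ in $L^2$, then $\Phi[\bw^n]\to\Phi[\bw]$ in $L^2(\R)$.
\end{Lem}
\begin{proof}
Since $d\le3$, the heat kernel at time $s\le1$ has $L^2$ norm at most $Cs^{-3/4}$. This gives the second claim. By the Markov property it also gives
\[
\frac1{k!}\int|\Phi[\bw]|^k\,d\R\le\frac{(C\|\bw\|_2)^k}{\Gamma(1+k/4)},
\]
whence the first claim. The last one follows from $\|\Phi[\bw]\|_{L^2(\R)}\le C\|\bw\|_{H^{-1}}$, which is seen by expanding $w_i$ in Fourier series.
\end{proof}

The Gibbs inequality states that
\begin{equation}\label{gibbs}
\He(g)+\si\int w_i\,\varrho_i(g)\ge-\ln\int e^{-\Phi[\bw]}d\R ,
\end{equation}
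with equality only for $g=g_{\bw}$. In particular $g_{\bw}$ is the optimal law of $\bm\varrho(g_{\bw})$.

\subsection{Properties of the conformational entropy}
Sublevel sets of $\He$ are uniformly integrable and weakly compact in $L^1(\R)$, and $\He$ is strictly convex. Hence the optimal law exists and is unique, and $\Se$ is lower semicontinuous. Moreover $\Se$ is convex and invariant under translations. The next bound is of Donsker--Varadhan type \cite{DV}.

\begin{Lem}\label{fisher}
We have $\sum_i\|\nabla\sqrt{\rho_i}\|_2^2\le\Se(\br)$. Consequently the sublevel sets of $\Se$ are bounded in $L^3(\T)^2$ and compact in $L^2(\T)^2$.
\end{Lem}
\begin{proof}
Convexity and translation invariance give $\Se(e^{\epsilon\Delta}\br)\le\Se(\br)$, so we may assume that $\br$ is smooth and positive. Take $w_i=\Delta\sqrt{\rho_i}/\sqrt{\rho_i}$. The operator $\Delta-w_i$ has a positive null function, so it is nonpositive on $L^2$. Therefore
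\[
\int e^{-\Phi[\bw]}d\R=\big\langle1,e^{\beta_1(\Delta-w_1)}e^{\beta_2(\Delta-w_2)}1\big\rangle\le1,
\]
and \eqref{gibbs} yields the bound. The rest follows from the Sobolev and Rellich theorems.
\end{proof}

The following lemma says that a block never visits its vacuum, and that it sees only a finite oscillation of its chemical potential. The proof uses the decomposition of Lyons and Zheng \cite{LZ}. Part (a) is the analogue of the avoidance of nodes in stochastic mechanics.

\begin{Lem}\label{osc}
Let $\He(g)<\infty$, $\br=\bm\varrho(g)$ and $\sqrt{\rho_i}\in H^2(\T)$.
\begin{itemize}
\item[(a)] $g=0$ almost everywhere outside $\X(\Omega_1,\Omega_2)$.
\item[(b)] If $u\in H^1_{loc}(\Omega_i)$ and $\int\rho_i|\nabla u|^2<\infty$, then $\int_{I_i}\int_{I_i}|u(X_s)-u(X_{s'})|\,dsds'$ belongs to $L^1(g\R)$.
\end{itemize}
\end{Lem}
\begin{proof}
We first show that, for smooth $\psi$,
\begin{equation}\label{lz}
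\int\sup_{s,s'\in I_i}|\psi(X_s)-\psi(X_{s'})|\,g\,d\R\le C\big(1+\He(g)\big)^{1/2}\Big(\int\rho_i|\nabla\psi|^2\Big)^{1/2}.
\end{equation}
Write $I_i=[s_0,s_1]$ and
\[
M_s=\psi(X_s)-\psi(X_{s_0})-\int_{s_0}^s\Delta\psi(X_r)dr,\qquad \hat M_s=\psi(X_s)-\psi(X_{s_1})-\int_s^{s_1}\Delta\psi(X_r)dr .
\]
Since $\R$ is reversible, these are a forward and a backward martingale under $\R$. Both have total quadratic variation $Q=2\int_{I_i}|\nabla\psi(X_s)|^2ds$. The processes $2\psi(X)$ and $M+\hat M$ have the same increments.

For $\lambda>0$ let $Y=\lambda\sup_sM_s-\lambda^2Q/2$. The maximal inequality for the exponential martingale gives $\R(Y>y)\le e^{-y}$, so that $\int e^{Y/2}d\R\le2$. The entropy inequality then gives $\int Yg\,d\R\le2\He(g)+2\ln2$, that is,
\[
\int\sup_sM_s\,g\,d\R\le\lambda\int\rho_i|\nabla\psi|^2+\frac{2\He(g)+2\ln2}{\lambda}.
\]
The same holds for $-M$ and $\pm\hat M$. Optimizing in $\lambda$ proves \eqref{lz}.

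(a) By approximation, \eqref{lz} holds for $\psi=\ln(\rho_i+\delta)\in H^2$. Its right side stays bounded as $\delta\to0$. For $g\R$-almost every path we have $\rho_i(X_s)>0$ for almost every $s\in I_i$, because $\int_{\{\rho_i=0\}}\rho_i=0$. By Fatou's lemma, $\min_{I_i}\rho_i(X_s)>0$ for $g\R$-almost every path.

(b) Let $u_m$ be the truncation of $u$ at levels $\pm m$. Let $\zeta$ be smooth, with $\zeta=0$ on $[0,1]$ and $\zeta=1$ on $[2,\infty)$. Then $\psi=u_m\zeta(\rho_i/\delta)\in H^1(\T)$, and
\[
\int\rho_i|\nabla\psi|^2\le C\int\rho_i|\nabla u|^2+Cm^2\int_{\{\delta<\rho_i<2\delta\}}|\nabla\sqrt{\rho_i}|^2 .
\]
With the supremum replaced by the double integral, \eqref{lz} extends to $H^1(\T)$ by density. Let $\delta\to0$, and then $m\to\infty$.
\end{proof}

\section{Minimizing movement scheme}
For a time step $\tau\in(0,1)$ put $\kappa_\tau=\min\{\kappa,1/\tau\}$. Starting from $\br_\tau^0=\br^0$, choose
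\begin{equation}\label{mms}
\br_\tau^k\in\arg\min\Big\{\F_{\kappa_\tau}(\br)+\frac1{2\tau}\dw^2(\br,\br_\tau^{k-1})\Big\},\qquad k\ge1 .
\end{equation}
Thus incompressibility is imposed only in the limit $\tau\to0$.

\begin{Def}
A pair $(\br,\bmu)$ of Lipschitz functions is a {\it regular state with modulus} $\kappa'\in(0,\infty)$ if $\br=\bm\varrho(g_{\bw})$, where
\[
w_i=U_i-\mu_i,\qquad U_i=\chi\rho_{3-i}+p,\qquad p=\kappa'(\rho_1+\rho_2-1).
\]
\end{Def}

\begin{Prop}\label{el}
Let $\kappa',r\in(0,\infty)$ and $\Se(\bm\eta)<\infty$. The functional $\F_{\kappa'}+\frac1{2r}\dw^2(\cdot,\bm\eta)$ has a minimizer. For every minimizer $\br$ there is $\bmu$ such that $(\br,\bmu)$ is a regular state with modulus $\kappa'$, and
\begin{equation}\label{push}
(\mathrm{id}+r\nabla\mu_i)_\#\rho_i=\eta_i,\qquad \dw^2(\br,\bm\eta)=r^2\D(\br,\bmu).
\end{equation}
\end{Prop}
\begin{proof}
Existence follows from Lemma \ref{fisher}. Let $\br$ be a minimizer and $g$ its optimal law, and define $\bU\in L^3(\T)^2$ from $\br$ as above. The entropy and the squared distance are convex along segments of chain laws, and the other terms are quadratic. Differentiating along such segments shows that $g$ minimizes the convex functional
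\[
g'\mapsto\He(g')+\si\int U_i\,\varrho_i(g')+\frac1{2r}\dw^2(\bm\varrho(g'),\bm\eta).
\]
Insert \eqref{dual} and apply Theorem \ref{fan}. We obtain maximizers $\varphi_i$ of \eqref{dual} for $(\rho_i,\eta_i)$ such that $g$ minimizes $\He(g')+\sum_i\int(U_i+\varphi_i/r)\varrho_i(g')$. Put $\mu_i=-\varphi_i/r$. Then \eqref{push} holds, and $g=g_{\bw}$ by \eqref{gibbs}.

The fields $w_i$ are bounded below, so $g$ is bounded. Hence $\br$ and $\bw$ are bounded. Duhamel's formula in \eqref{edwards} now bounds $\nabla q$ and $\nabla q^\dagger$. Thus $\br$ is Lipschitz, and so is $\bw$.
\end{proof}

\section{A priori estimates and the pressure bound}
\subsection{Identities along the chain}
In this subsection $\bw$ is smooth and $\br=\bm\varrho(g_{\bw})$. Write $w=w_i$ for $s\in I_i$, and
\[
a=\ln q,\qquad b=\ln q^\dagger,\qquad \sigma=qq^\dagger/Z,\qquad \Lg=\Delta+2\nabla b\cdot\nabla .
\]
The probability density $\sigma_s$ is the law of the monomer $s$. The symbol $\iint$ stands for integration over $[0,1]\times\T$. From \eqref{edwards} we have $\partial_s\sigma=\Delta\sigma-2\nabla\cdot(\sigma\nabla b)$. Hence, inside each block,
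\begin{equation}\label{ito}
\partial_sb+\Delta b+|\nabla b|^2=w,\qquad \frac d{ds}\int\sigma\psi=\int\sigma(\partial_s+\Lg)\psi
\end{equation}
for regular $\psi(s,x)$. The rate at which $\Se$ decreases along the heat flow is
\[
\J:=-\si\int\nabla w_i\cdot\nabla\rho_i=\iint\sigma\Delta w .
\]

\begin{Lem}\label{ident}
The following relations hold:
\begin{gather}
\iint\sigma|\nabla a|^2\le\Se(\br),\qquad\iint\sigma|\nabla b|^2\le\Se(\br),\label{id1}\\
\J=\int\frac{|\nabla\sigma_0|^2}{\sigma_0}+2\iint\sigma|D^2b|^2=\int\frac{|\nabla\sigma_1|^2}{\sigma_1}+2\iint\sigma|D^2a|^2,\label{id2}\\
\iint|D^2\sqrt\sigma|^2+\si\|D^2\sqrt{\rho_i}\|_2^2\le C_d\,\J,\label{id3}\\
\si\rho_i\nabla w_i=\nabla\cdot\Pi\quad\text{for a matrix field $\Pi$ with}\quad\|\Pi\|_1\le C\big(1+\Se(\br)+\J\big).\label{id4}
\end{gather}
The constant $C_d$ depends only on $d$.
\end{Lem}
\begin{proof}
The first equation of \eqref{ito} gives
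\[
(\partial_s+\Lg)b=w+|\nabla b|^2,\qquad(\partial_s+\Lg)\nabla b=\nabla w,\qquad(\partial_s+\Lg)\Delta b=\Delta w-2|D^2b|^2 .
\]
The function $b$ and its spatial derivatives are continuous at the junction. Also $b|_{s=1}=0$ and $b|_{s=0}=\ln(Z\sigma_0)$. Integrating the first relation against $\sigma$ yields
\[
\Se(\br)=-\iint\sigma w-\ln Z=\int\sigma_0\ln\sigma_0+\iint\sigma|\nabla b|^2 .
\]
Integrating the third yields the first equality of \eqref{id2}. Reversing the chain exchanges $a$ and $b$, which completes \eqref{id1} and \eqref{id2}.

For \eqref{id3} we argue as in \cite{GST,JM}. With $h=\ln\sigma_s$,
\[
\int\sigma|\nabla h|^4=-\int\sigma\big(|\nabla h|^2\Delta h+2D^2h\nabla h\cdot\nabla h\big),
\]
so $\int\sigma|\nabla h|^4\le C_d\int\sigma|D^2h|^2$. Since $D^2h=D^2a+D^2b$, we get
\[
\iint\Big(\frac{|D^2\sigma|^2}{\sigma}+\frac{|\nabla\sigma|^4}{\sigma^3}\Big)\le C_d\J .
\]
By H\"older's inequality in $s$, the same bound holds for $\rho_i=\int_{I_i}\sigma\,ds$. These quantities dominate the Hessians of the square roots.

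Finally, take $\psi=\xi\cdot\nabla b$ in \eqref{ito}, where $\xi=\xi(x)$ is a smooth vector field, and integrate the term containing $\Delta\xi$ by parts. This gives \eqref{id4} with
\[
\Pi=\int_0^1\sigma\big(\nabla b\otimes\nabla(b-a)+D^2b\big)\,ds-\sigma_0\,\mathrm{Id}.\qedhere
\]
\end{proof}

\begin{Rem}\label{moll}
By Duhamel's formula, $\bw\mapsto\bm\varrho(g_{\bw})$ is continuous from $C(\T)^2$ to $C^1(\T)^2$. If a Lipschitz $\bw$ is mollified, the corresponding $\br$, $\Se$ and $\J$ therefore converge. Hence \eqref{id3} and \eqref{id4} hold for Lipschitz fields, $\Pi$ being then a matrix of finite measures.
\end{Rem}

\subsection{Regularity of minimizers}
We now differentiate the free energy along the heat flow. This is the idea of the flow interchange technique \cite{MMS}. As in \cite{KW}, all species are diffused at once and the cross terms are absorbed by interpolation. As in \cite{CMN}, the volume constraint does no harm.

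\begin{Lem}\label{reg}
If $(\br,\bmu)$ is a regular state with modulus $\kappa'$ and $\F_{\kappa'}(\br)\le K$, then
\[
\J+\si\|\sqrt{\rho_i}\|_{H^2}^2\le C(K)\big(1+\D(\br,\bmu)^{1/2}\big).
\]
\end{Lem}
\begin{proof}
By the definition of $\bw$ and Lemma \ref{fisher},
\begin{equation}\label{flow}
\begin{split}
\J&=\si\int\nabla\mu_i\cdot\nabla\rho_i-2\chi\int\nabla\rho_1\cdot\nabla\rho_2-\kappa'\int|\nabla(\rho_1+\rho_2)|^2\\
&\le2(K\D)^{1/2}+\chi\si\|\nabla\rho_i\|_2^2 .
\end{split}
\end{equation}
By \eqref{agmon} and \eqref{id3}, $\|\nabla\rho_i\|_2^2\le4K\|\rho_i\|_\infty\le CK(1+\J)^{3/4}$. Young's inequality absorbs this term, and \eqref{id3} concludes the proof.
\end{proof}

\subsection{Estimate of the pressure}
\begin{Lem}\label{revh}
Let $\bw$ and $p$ be Lipschitz, and put $\br=\bm\varrho(g_{\bw})$ and $V_i=w_i-p$. Assume that
\[
\rho_1+\rho_2>\frac12\ \text{ on }\T,\qquad \Se(\br)+\J+\si\int\rho_i|\nabla V_i|^2<K .
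\]
Then $\|p\|_2\le C(K)\,(1+\|p\|_{3/2})$.
\end{Lem}
\begin{proof}
By Remark \ref{moll} we may assume that $\bw$ and $p$ are smooth. In this proof, constants depend on $K$. Put $\Lambda=1+\|p\|_{3/2}$, let $V=V_i$ on $I_i$, and define
\[
e:=p-\Delta b-|\nabla b|^2,\qquad E:=\big(1+|e|/\Lambda\big)^{1/3}.
\]

\noindent{\bf Step 1.} $\iint\sigma\,(E^2+|\nabla E|^2)\le C$.

\smallskip
The function $e$ is continuous at the junction and equals $p$ at $s=1$. By \eqref{ito}, $e=\partial_sb-V$. Inside a block $w$ does not depend on $s$, so $(\partial_s+\Lg)\partial_sb=0$. Therefore
\[
(\partial_s+\Lg)e=-\Lg V .
\]
Define $\Theta$ by $\Theta(0)=\Theta'(0)=0$ and $\Theta''(z)=\Lambda^{-1}(1+|z|/\Lambda)^{-4/3}$. Then
\[
0<\Theta''\le1,\qquad|\Theta'|\le3,\qquad|z|\le\Lambda+2\Theta(z).
\]
Using \eqref{ito}, integrating by parts, and recalling that $\nabla\sigma=\sigma\nabla(a+b)$, we find
\[
\frac d{ds}\int\sigma\Theta(e)=\int\sigma\Theta''(e)\big(|\nabla e|^2+\nabla e\cdot\nabla V\big)+\int\sigma\Theta'(e)\,\nabla(a-b)\cdot\nabla V .
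\]
Note that $\iint\sigma|\nabla V|^2=\sum_i\int\rho_i|\nabla V_i|^2<K$. We integrate up to $s=1$ and use \eqref{id1}:
\[
\sup_s\int\sigma\Theta(e)+\iint\sigma\Theta''(e)|\nabla e|^2\le C\int\sigma_1|p|+C .
\]
By \eqref{id2} and the Sobolev inequality, $\|\sigma_1\|_3\le C$. So the right side is at most $C\Lambda$. The claim follows, because $|\nabla E|^2=\Theta''(e)|\nabla e|^2/(9\Lambda)$ and $E^2\le2+2\Theta(e)/\Lambda$.

\smallskip
\noindent{\bf Step 2.} Choice of a good monomer near each point.

\smallskip
Set
\[
N(s)=\|\sqrt{\sigma_s}\|_{H^2}^2+\int\sigma_s\big(E^2+|\nabla E|^2+|\nabla b|^2+|D^2b|^2\big).
\]
By Step 1 and Lemma \ref{ident}, $\int_0^1N\,ds\le C$. By \eqref{agmon}, $\|\sigma_s\|_\infty\le CN(s)^{3/4}$. We can therefore fix $M=M(K)$ such that
\[
\int_{\{N>M\}}\|\sigma_s\|_\infty\,ds\le CM^{-1/4}\le\frac14 .
\]
Let $x_0\in\T$. Since $\int_0^1\sigma_s(x_0)\,ds>1/2$, there is $s$ with $N(s)\le M$ and $\sigma_s(x_0)\ge1/4$. Because $H^2\subset C^{1/2}$, we have $\sigma_s\ge1/16$ on a ball $B$ centred at $x_0$, whose radius depends only on $K$.

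\smallskip
\noindent{\bf Step 3.} Conclusion.

\smallskip
For this value of $s$, both $E$ and $\nabla b$ are bounded in $H^1(B)\subset L^6(B)$. Hence
\[
\|p\|_{L^2(B)}\le\Lambda\|E\|_{L^6(B)}^3+\|\Delta b\|_{L^2(B)}+\|\nabla b\|_{L^4(B)}^2\le C\Lambda .
\]
A number of such balls depending only on $K$ covers $\T$.
\end{proof}

\begin{Prop}\label{press}
If $(\br,\bmu)$ is a regular state with modulus $\kappa'$ and $\F_{\kappa'}(\br)+\D(\br,\bmu)\le K$, then $\|p\|_2\le C(K)$. The constant does not depend on $\kappa'$.
\end{Prop}
\begin{proof}
Let $\rho=\rho_1+\rho_2$. We have $\|\rho-1\|_2^2\le2K/\kappa'$, and $\|\rho\|_{H^2}\le C(K)$ by Lemma \ref{reg}. By \eqref{agmon} there is $\kappa_0=\kappa_0(K)$ such that $\rho>1/2$ whenever $\kappa'\ge\kappa_0$. If $\kappa'\le\kappa_0$, then $\|p\|_2^2\le2K\kappa_0$ and we are done. Otherwise Lemma \ref{revh} applies, with $V_i=\chi\rho_{3-i}-\mu_i$.

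It remains to bound a weaker norm of $p$. Put $P=\kappa'(\rho^2-1)/2$. Then $|p|\le2|P|$, $\nabla P=\rho\nabla p$ and $\int P=\frac{\kappa'}2\int(\rho-1)^2\in[0,K]$. The balance \eqref{id4} reads
\[
\nabla P=\nabla\cdot(\Pi-\chi\rho_1\rho_2\,\mathrm{Id})+\si\rho_i\nabla\mu_i .
\]
The matrix in brackets and the last sum both have total mass at most $C(K)$. Apply $\Delta^{-1}\nabla\cdot$ and the weak $(1,1)$ Calder\'on--Zygmund inequality, after a mollification. This gives $\|p\|_{L^{1,\infty}}\le C(K)$. By interpolation,
\[
\|p\|_2\le C(K)\big(1+\|p\|_{3/2}\big)\le C(K)\big(1+\|p\|_{L^{1,\infty}}^{1/3}\|p\|_2^{2/3}\big),
\]
and the proposition follows.
\end{proof}

\section{Stability of the chemical potential}
\begin{Prop}\label{stab}
Let $(\br^n,\bmu^n)$ be regular states with moduli $\kappa_n\to\kappa$. Assume that $\F_{\kappa_n}(\br^n)+\D(\br^n,\bmu^n)\le K$ and $\br^n\to\br$ in $L^2$. Then $\br$ is admissible and has a chemical potential $\bmu$ such that, along a subsequence,
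\[
\sqrt{\rho_i^n}\,\nabla\mu_i^n\rightharpoonup\sqrt{\rho_i}\,\nabla\mu_i\quad\text{in }L^2(\Omega_i),\qquad i=1,2 .
\]
\end{Prop}
\begin{proof}
We pass to subsequences without relabelling.

\smallskip
\noindent{\bf Step 1.} Compactness of the pressure and of the chain laws.

\smallskip
By lower semicontinuity and Lemma \ref{reg}, $\br$ is admissible and $\br^n\to\br$ uniformly. By Proposition \ref{press}, $p^n\rightharpoonup p$ in $L^2$, and \eqref{law} holds. Thus $U_i^n\rightharpoonup U_i:=\chi\rho_{3-i}+p$. By Lemma \ref{kac}, $\Phi[\bU^n]\to\Phi[\bU]$ almost everywhere. After adding a constant to $\mu_1^n$, the optimal law of $\br^n$ is
\begin{equation}\label{gn}
g^n=e^{-\Phi[\bU^n]-\ell_n},\qquad\ell_n:=-\Phi[\bmu^n].
\end{equation}
These laws are uniformly integrable. They converge weakly to a chain law $g$ with $\He(g)\le K$ and $\bm\varrho(g)=\br$. By Lemma \ref{osc}(a), $g$ vanishes outside $\X(\Omega_1,\Omega_2)$.

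\smallskip
\noindent{\bf Step 2.} The law $g$ has the form \eqref{gen}.

\smallskip
List the components of $\Omega_1$ and those of $\Omega_2$ in a single sequence $(C_j)$; a common component is listed twice. On $C_j$ put $u_j^n=-\beta_1\mu_1^n$ if $C_j$ comes from $\Omega_1$, and $u_j^n=\beta_2\mu_2^n$ if it comes from $\Omega_2$.

Since $\br^n\to\br$ uniformly, $\nabla u_j^n$ is bounded in $L^2_{loc}(C_j)$ as $n\to\infty$. So there are constants $c_j^n$ such that $u_j^n-c_j^n\to u_j$, weakly in $H^1_{loc}(C_j)$ and strongly in $L^2_{loc}(C_j)$. We may also assume that
\[
c_j^n-c_l^n\to c_{jl}\in[-\infty,+\infty]\qquad\text{for all }j,l .
\]
On $C_j$ define $\mu_1=-u_j/\beta_1$ or $\mu_2=u_j/\beta_2$, respectively. The weak convergence in the statement then holds, and $\D(\br,\bmu)\le K$.

For $X\in\X(C_j,C_l)$, let $\langle u_j\rangle$ be the mean of $u_j(X_s)$ over $I_1$, and $\langle u_l\rangle$ the mean of $u_l(X_s)$ over $I_2$. We use the same notation for other functions on $C_j$ and $C_l$. Then $\ell_n=\langle u_j^n\rangle-\langle u_l^n\rangle$.

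Each $X_s$ is uniformly distributed under $\R$, and each block has compact range. So we may assume that, for almost every $X\in\X(C_j,C_l)$,
\begin{equation}\label{avg}
\langle u_j^n\rangle-c_j^n\to\langle u_j\rangle,\qquad\langle u_l^n\rangle-c_l^n\to\langle u_l\rangle,\qquad\ell_n\to\ell:=c_{jl}-\Phi[\bmu].
\end{equation}
By Fatou's lemma, $\ell>-\infty$ almost everywhere. By uniform integrability,
\[
g=e^{-\Phi[\bU]-\ell}=e^{-c_{jl}}\,e^{-\Phi[\bU-\bmu]}\qquad\text{on }\X(C_j,C_l).
\]
This is \eqref{gen}. It remains to show that $g$ is the optimal law $g_*$ of $\br$.

\smallskip
\noindent{\bf Step 3.} There are functions $\ell^k$ on $\X(\Omega_1,\Omega_2)$, lying between $0$ and $\ell$, such that
\begin{equation}\label{trunc}
\ell^k\to\ell\ \text{ almost everywhere},\qquad\int\ell^k(g-g_*)\,d\R\to0 .
\end{equation}

Truncating two potentials at matching levels is a familiar device in optimal transport, see \cite{ST}. Here the levels have to follow the constants $c_j^n$. For $k\in\mathbb N$ let $\theta^{k,n}$ be the primitive, vanishing at $0$, of the indicator function of
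\[
\bigcup_{j\le k}\,[c_j^n-k,\ c_j^n+k].
\]
It is nondecreasing, $1$-Lipschitz and bounded by $2k^2$. By a diagonal argument, $\theta^{k,n}(c_j^n+\cdot)$ converges locally uniformly to some $\theta_j^k$ as $n\to\infty$, for all $j$ and $k$. If $j\le k$, then $\theta_j^k$ has slope one on $[-k,k]$. On $\X(C_j,C_l)$ define
\[
\ell^k=\theta_j^k(\langle u_j\rangle)-\theta_l^k(\langle u_l\rangle),\qquad\lambda^k=\langle\theta_j^k(u_j)\rangle-\langle\theta_l^k(u_l)\rangle .
\]

By \eqref{avg}, $\ell^k$ is the limit of $\theta^{k,n}(\langle u_j^n\rangle)-\theta^{k,n}(\langle u_l^n\rangle)$, and this number lies between $0$ and $\ell_n$. Hence $\ell^k$ lies between $0$ and $\ell$. Suppose that $k\ge j$ and $|\langle u_j\rangle|<k/2$. For large $n$, $\theta^{k,n}$ then has slope one within distance $k/2$ of $\langle u_j^n\rangle$. Therefore $|\ell^k|\ge\min\{|\ell|,k/2\}$. This proves that $\ell^k\to\ell$, also where $\ell=+\infty$.

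On $\X(\Omega_1,\Omega_2)$, the function $\lambda^k$ equals $\Phi[\bm v]$ for a bounded pair $\bm v$. Both $g$ and $g_*$ are carried by this set, and they have the same densities. Hence
\[
\int\lambda^k(g-g_*)\,d\R=0 .
\]
Next,
\[
|\lambda^k-\ell^k|\le\big\langle|u_j-\langle u_j\rangle|\big\rangle+\big\langle|u_l-\langle u_l\rangle|\big\rangle .
\]
The right side is integrable for $(g+g_*)\R$, by Lemma \ref{osc}(b) applied to $\mu_1$ and $\mu_2$. For a fixed path and a fixed $s$, the difference $\theta_j^k(u_j(X_s))-\theta_j^k(\langle u_j\rangle)$ equals $u_j(X_s)-\langle u_j\rangle$ once $k$ is large. The latter has mean zero in $s$, and the same holds on the second block. Dominated convergence, first in $s$ and then in $X$, gives $\lambda^k-\ell^k\to0$ in $L^1((g+g_*)\R)$. This proves \eqref{trunc}.

\smallskip
\noindent{\bf Step 4.} $g=g_*$.

\smallskip
The function $\Phi[\bU]$ is integrable for $g\R$ and for $g_*\R$, with the same integral. Since $\ell=-\ln g-\Phi[\bU]$, we have $\ell\in L^1(g\R)$. The negative part of $\ell$ is in $L^1(g_*\R)$, because Young's inequality gives $g_*(\ln g)_+\le g_*\ln g_*+g+1$. By Fatou's lemma, \eqref{trunc} and dominated convergence,
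\[
\int\ell\,g_*\,d\R\le\liminf_{k\to\infty}\int\ell^kg_*\,d\R=\int\ell\,g\,d\R .
\]
Consequently $\He(g_*)\ge\int g_*\ln g\,d\R\ge\He(g)$. The minimizer in \eqref{S} is unique, so $g=g_*$.
\end{proof}

We next describe all chemical potentials of a given density. For admissible $\br$ let
\[
\A(\br)=\big\{(\sqrt{\rho_1}\nabla\mu_1,\sqrt{\rho_2}\nabla\mu_2)\ :\ \bmu\text{ is a chemical potential of }\br\big\}\subset L^2(\T)^{2d}.
\]

\begin{Lem}\label{unique}
If $\bw$ and $\bw'$ generate $\br$, then $w_i-w_i'$ is locally constant on $\Omega_i$. Moreover, suppose that $\A(\br)$ is not empty. If $\kappa<\infty$, it is a single point. If $\kappa=\infty$, it is a translate of the closed subspace
\[
\big\{(\sqrt{\rho_1}\nabla\pi,\sqrt{\rho_2}\nabla\pi)\ :\ \pi\in H^1(\T)\big\}.
\]
\end{Lem}
\begin{proof}
Let $\bm y=\bw-\bw'$ and let $C$ be a component of $\Omega_1$. Since $\int_C\rho_1>0$, the optimal law charges $\X(C,C')$ for some component $C'$ of $\Omega_2$. In particular $C\cap C'\ne\emptyset$. By \eqref{gen}, $\Phi[\bm y]$ equals a constant $c$ almost everywhere on $\X(C,C')$.

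Take $x,x'\in C$, and a curve in $C$ that passes through both points and ends in $C\cap C'$. Let $X$ and $X'$ be the paths that run through this curve in the same way during $I_1$, except for a pause of length $\beta_1/2$ at $x$ and at $x'$ respectively. Both rest at the end point during $I_2$.

Let $\eta_\epsilon$ be a standard mollifier with $\epsilon$ small. Since $\R$ is invariant under translations, $\Phi[\bm y*\eta_\epsilon]=c$ almost everywhere in a neighbourhood of $X$ and of $X'$. This functional is continuous and $\R$ has full support, so the equality holds at $X$ and $X'$. Thus $y_1*\eta_\epsilon(x)=y_1*\eta_\epsilon(x')$. Choosing Lebesgue points shows that $y_1$ is constant on $C$. The argument for $y_2$ is the same.

Now let $\bmu,\bmu'$ be chemical potentials with pressures $p,p'$, and put $\pi=p-p'$. We have shown that $\nabla(\mu_i-\mu_i')=\nabla\pi$ on $\Omega_i$. If $\kappa<\infty$, then $\pi=0$. If $\kappa=\infty$, then $\Omega_1\cup\Omega_2=\T$, and so $\pi\in H^1(\T)$. Conversely, adding $\pi\in H^1(\T)$ to $p$, $\mu_1$ and $\mu_2$ does not change $\bw$. The subspace is closed because $\sum_i\int\rho_i|\nabla\pi|^2=\|\nabla\pi\|_2^2$.
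\end{proof}

\section{Convergence of the scheme}
\subsection{Time interpolation}
Let $\bmu_\tau^k$ be given by Proposition \ref{el}. For $t\in((k-1)\tau,k\tau]$ put $(\br_\tau,\bmu_\tau)(t)=(\br_\tau^k,\bmu_\tau^k)$ and $\D_\tau(t)=\D(\br_\tau^k,\bmu_\tau^k)$, and let $\br_\tau(0)=\br^0$. Comparing $\br_\tau^k$ with $\br_\tau^{k-1}$ in \eqref{mms} and summing, we get
\begin{equation}\label{apriori}
\F_{\kappa_\tau}(\br_\tau(t))\le\F_\kappa(\br^0),\qquad\int_0^\infty\D_\tau\,dt\le2\F_\kappa(\br^0).
\end{equation}
It follows that
\[
\dw^2(\br_\tau(t),\br_\tau(t'))\le2\F_\kappa(\br^0)\,(|t-t'|+\tau).
\]
By Lemma \ref{fisher} the curves stay in a compact subset of $L^2(\T)^2$, on which $\dw$ induces the $L^2$ topology. The Arzel\`a--Ascoli argument \cite[Proposition 3.3.1]{AGS} gives $\tau_n\to0$ and $\br\in C([0,\infty);L^2)^2$ such that $\br_{\tau_n}(t)\to\br(t)$ in $L^2$ for every $t$. From now on we write $\br^n,\bmu^n,\D_n$ for the objects associated with $\tau_n$. By Fatou's lemma,
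\begin{equation}\label{dstar}
\D_*(t):=\liminf_{n\to\infty}\D_n(t)\quad\text{is integrable on }(0,\infty).
\end{equation}
Together with Lemmas \ref{fisher} and \ref{reg}, this proves Theorem \ref{main}(a).

\subsection{The continuity equation}
By \eqref{push} and Taylor's formula, every smooth $\psi$ satisfies
\[
\Big|\int\psi\,(\rho_{\tau,i}^k-\rho_{\tau,i}^{k-1})+\tau\int\rho_{\tau,i}^k\nabla\mu_{\tau,i}^k\cdot\nabla\psi\Big|\le\tau^2\|D^2\psi\|_\infty\,\D(\br_\tau^k,\bmu_\tau^k).
\]
By \eqref{apriori} the errors add up to $O(\tau)$. Define
\[
G_i^n=\mathbf 1_{\{\rho_i>0\}}\sqrt{\rho_i^n}\,\nabla\mu_i^n .
\]
Along a subsequence, $G^n\rightharpoonup G$ in $L^2(\T\times(0,\infty))^{2d}$. Also $\sqrt{\rho_i^n}\to\sqrt{\rho_i}$ in $L^2(\T\times(0,T))$ for every $T$. Hence $\rho_i^n\nabla\mu_i^n\rightharpoonup\sqrt{\rho_i}\,G_i$ in $L^1(\T\times(0,T))$; the part of the flux on $\{\rho_i=0\}$ tends to zero strongly. A summation by parts in time yields
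\begin{equation}\label{cont}
\partial_t\rho_i=\nabla\cdot(\sqrt{\rho_i}\,G_i),\qquad\rho_i(0)=\rho_i^0,
\end{equation}
in the weak sense of Definition \ref{defsol}.

\subsection{Identification of the flux}
The next lemma, a convexity argument of the kind used in \cite{RS}, shows that $\br$ is a global weak solution.

\begin{Lem}
For almost every $t$, $\br(t)$ is admissible and $G(t)\in\A(\br(t))$.
\end{Lem}
\begin{proof}
By Mazur's lemma there are finite convex combinations $\sum_{n\ge m}\alpha_{mn}G^n$ that converge strongly to $G$ as $m\to\infty$. We may assume that they converge in $L^2(\T)^{2d}$ for almost every $t$. By Fatou's lemma,
\[
B(t):=\liminf_{m\to\infty}\sum_n\alpha_{mn}\D_n(t)<\infty
\]
for almost every $t$. Fix $t$ with both properties. Then $\D_*(t)<\infty$. By Proposition \ref{stab}, $\br(t)$ is admissible and $\A(\br(t))$ contains a point $G^0$.

Let $\xi$ be orthogonal to the closed subspace $\A(\br(t))-G^0$, and put $h_n=\langle G^n(t)-G^0,\xi\rangle$. By Proposition \ref{stab}, $h_n\to0$ along every subsequence on which $\D_n(t)$ is bounded. If $\D_n(t)>M\ge1$, then $|h_n|\le C\D_n(t)^{1/2}\le CM^{-1/2}\D_n(t)$, where $C$ depends on $\xi$ and $G^0$. Hence
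\[
|\langle G(t)-G^0,\xi\rangle|\le CM^{-1/2}B(t).
\]
Let $M\to\infty$ and use Lemma \ref{unique}.
\end{proof}

\section{Free energy inequality and large time behaviour}
\noindent{\bf Proof of Theorem \ref{main}(b).}
For almost every $t$, $G(t)$ is the element of least norm in $\A(\br(t))$. This is trivial for $\kappa<\infty$. For $\kappa=\infty$, adding the two equations \eqref{cont} shows that $\sum_i\sqrt{\rho_i}\,G_i$ is divergence free. This means that $G(t)$ is orthogonal to the subspace of Lemma \ref{unique}. Proposition \ref{stab} therefore gives
\begin{equation}\label{low}
\D(\br(t),\bmu(t))=\|G(t)\|_2^2\le\D_*(t).
\end{equation}

We now use De Giorgi's interpolation. For $t=(k-1)\tau+r$ with $0<r<\tau$, let $\tilde\br_\tau(t)$ minimize $\F_{\kappa_\tau}+\frac1{2r}\dw^2(\cdot,\br_\tau^{k-1})$. By Proposition \ref{el} it is part of a regular state, whose dissipation is $\tilde\D_\tau(t)=r^{-2}\dw^2(\tilde\br_\tau(t),\br_\tau^{k-1})$. Its free energy is at most $\F_\kappa(\br^0)$, and its distance to $\br_\tau^{k-1}$ is $O(\sqrt\tau)$. So $\tilde\br_{\tau_n}(t)\to\br(t)$ in $L^2$, and \eqref{low} also holds with $\liminf_n\tilde\D_{\tau_n}(t)$ on the right.

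By Theorem \ref{degiorgi},
\[
\F_{\kappa_\tau}(\br_\tau(T))+\frac12\int_0^T\big(\D_\tau+\tilde\D_\tau\big)\,dt\le\F_\kappa(\br^0).
\]
Fatou's lemma and lower semicontinuity conclude the proof. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{main}(c).}
Compactness follows from (b) and Lemma \ref{fisher}. Let $\br(t_m)\to\br^\infty$ with $t_m\to\infty$. By \eqref{dstar} there are $t_m'\in[t_m,t_m+1]$ with $\D_*(t_m')\to0$. Since $G\in L^2(\T\times(0,\infty))$, equation \eqref{cont} shows that $\br(t_m')\to\br^\infty$ as well.

Choosing a suitable time step for each $t_m'$, we obtain regular states, again denoted $(\br^n,\bmu^n)$, with moduli tending to $\kappa$ and bounded free energy, such that
\begin{equation}\label{seq}
\br^n\to\br^\infty\ \text{ in }L^2,\qquad\D(\br^n,\bmu^n)\to0 .
\end{equation}
Step 1 of the proof of Proposition \ref{stab} applies, and we keep its notation.

Let $\vartheta(z)=e^z/(1+e^z)$, so that $0<\vartheta'(z)\le e^{z/2}$. By \eqref{gn}, $e^{\Phi[\bmu^n]}=g^ne^{\Phi[\bU^n]}$. Apply Lemma \ref{poincare} to $\Psi_n=\vartheta(\Phi[\bmu^n])$ and use the Cauchy--Schwarz inequality:
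\[
\int\Big|\Psi_n-\int\Psi_n\,d\R\Big|\,d\R\le C\Big(\int e^{\Phi[\bU^n]}d\R\Big)^{1/2}\D(\br^n,\bmu^n)^{1/2}.
\]
The right side tends to zero by Lemma \ref{kac}. Along a subsequence, $e^{\Phi[\bmu^n]}$ thus converges almost everywhere to a constant $c\in[0,\infty]$. Then $g^n\to c\,e^{-\Phi[\bU]}$ almost everywhere on the whole of $\X$.

The $g^n$ are uniformly integrable probability densities. Hence $0<c<\infty$ and the limit is $g_{\bU}$. So $\br^\infty=\bm\varrho(g_{\bU})$ with $U_i=\chi\rho^\infty_{3-i}+p$. Finally, Jensen's inequality conditionally on $X_s=x$, together with Lemma \ref{kac}, gives $\rho_i^\infty\ge c\,\beta_i\,e^{-C\|\bU\|_2}$. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{main}(d).}
Apply \eqref{id3} and \eqref{flow} to the states \eqref{seq}. They are bounded in $H^2$, so they converge in $H^1$. Since $\rho_i^\infty\le1$, we obtain
\[
\si\big\|D^2\sqrt{\rho_i^\infty}\big\|_2^2\le C_d\,\chi\si\|\nabla\rho_i^\infty\|_2^2\le4C_d\,\chi\Big(\frac L{2\pi}\Big)^2\si\big\|D^2\sqrt{\rho_i^\infty}\big\|_2^2 .
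\]
If $\chi L^2<c_d:=\pi^2/C_d$, every limit point is constant, and hence equal to $(\beta_1,\beta_2)$. \qed

\section{Appendix}
For $d\le3$ we have the embeddings $H^1\subset L^6$ and $H^2\subset C^{1/2}$, and Agmon's inequality
\begin{equation}\label{agmon}
\|u\|_\infty\le C\|u\|_2^{1/4}\|u\|_{H^2}^{3/4},\qquad u\in H^2(\T).
\end{equation}

\begin{Lem}[Poincar\'e inequality for chains]\label{poincare}
Let $\vartheta\in C^1(\mathbb R)$ have bounded derivative, let $\bmu$ be Lipschitz, and put $\Psi=\vartheta(\Phi[\bmu])$. Then
\[
\int\Big|\Psi-\int\Psi\,d\R\Big|\,d\R\le C\int|\vartheta'(\Phi[\bmu])|\si\int_{I_i}|\nabla\mu_i(X_s)|\,ds\,d\R .
\]
\end{Lem}
\begin{proof}
By mollification we may take $\bmu$ smooth. Write $X=y+\sqrt2B$, with $y$ uniform on $\T$ and $B$ an independent standard Brownian motion. The gradient of $\Psi$ in $y$ and its Cameron--Martin gradient in $B$ are both bounded by a multiple of the integrand on the right. Combine the $L^1$ Poincar\'e inequality on $\T$ with the dimension free Gaussian one \cite{Pis}.
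\end{proof}

\begin{Th}[Minimax theorem \cite{Fan}]\label{fan}
Let $A$ be a convex set and $B$ a compact convex set. Let $\Gamma:A\times B\to\mathbb R$ be convex in the first variable, and concave and continuous in the second. Then $\inf_A\max_B\Gamma=\max_B\inf_A\Gamma$.
\end{Th}

\begin{Th}[De Giorgi's identity {\cite[Theorem 3.1.4]{AGS}}]\label{degiorgi}
Let $F\ge0$ be a functional with compact sublevel sets on a complete metric space, and let $F(u)<\infty$. For $r>0$ let $u_r$ minimize $F+d^2(\cdot,u)/2r$. Then $r\mapsto d(u_r,u)$ is nondecreasing, and
\[
F(u_\tau)+\frac{d^2(u_\tau,u)}{2\tau}+\int_0^\tau\frac{d^2(u_r,u)}{2r^2}\,dr=F(u).
\]
\end{Th}

\begin{thebibliography}{MMS09}

\bibitem[AGS05]{AGS}
L. Ambrosio, N. Gigli, and G. Savar\'e.
{\em Gradient flows in metric spaces and in the space of probability measures}.
Birkh\"auser, Basel, 2005.

\bibitem[Bar20]{Bar}
A. Baradat.
On the existence of a scalar pressure field in the Br\"odinger problem.
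{\em SIAM J. Math. Anal.}, 52:370--401, 2020.

\bibitem[BCS26]{BCS}
A. F. Behbahani, J. Cheraghalizadeh, and F. Schmid.
From single-chain dynamics to structure formation: dynamic self-consistent field theory and molecular dynamics of (co)polymer melts across entanglement regimes.
arXiv:2609.04548, 2026.

\bibitem[CCL24]{CCL}
G. Carlier, L. Chizat, and M. Laborde.
Displacement smoothness of entropic optimal transport.
{\em ESAIM Control Optim. Calc. Var.}, 30, 2024.

\bibitem[CMN19]{CMN}
C. Canc\`es, D. Matthes, and F. Nabet.
A two-phase two-fluxes degenerate Cahn--Hilliard model as constrained Wasserstein gradient flow.
{\em Arch. Ration. Mech. Anal.}, 233:837--866, 2019.

\bibitem[CR03]{CR}
R. Choksi and X. Ren.
On the derivation of a density functional theory for microphase separation of diblock copolymers.
{\em J. Stat. Phys.}, 113:151--176, 2003.

\bibitem[DV75]{DV}
M. D. Donsker and S. R. S. Varadhan.
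Asymptotic evaluation of certain Markov process expectations for large time, I.
{\em Comm. Pure Appl. Math.}, 28:1--47, 1975.

\bibitem[Edw65]{Edw}
S. F. Edwards.
The statistical mechanics of polymers with excluded volume.
{\em Proc. Phys. Soc.}, 85:613--624, 1965.

\bibitem[ES13]{ES}
W. E and H. Shen.
Mean field limit of a dynamical model of polymer systems.
{\em Sci. China Math.}, 56:2591--2598, 2013.

\bibitem[Fan53]{Fan}
K. Fan.
Minimax theorems.
{\em Proc. Nat. Acad. Sci. U.S.A.}, 39:42--47, 1953.

\bibitem[FO14]{FO}
G. H. Fredrickson and H. Orland.
Dynamics of polymers: a mean-field theory.
{\em J. Chem. Phys.}, 140:084902, 2014.

\bibitem[Fra93]{Fra}
J. G. E. M. Fraaije.
Dynamic density functional theory for microphase separation kinetics of block copolymer melts.
{\em J. Chem. Phys.}, 99:9202--9212, 1993.

\bibitem[Fre06]{Fre}
G. H. Fredrickson.
{\em The equilibrium theory of inhomogeneous polymers}.
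Oxford University Press, 2006.

\bibitem[GST09]{GST}
U. Gianazza, G. Savar\'e, and G. Toscani.
The Wasserstein gradient flow of the Fisher information and the quantum drift-diffusion equation.
{\em Arch. Ration. Mech. Anal.}, 194:133--220, 2009.

\bibitem[Hel75]{Hel}
E. Helfand.
Theory of inhomogeneous polymers: fundamentals of the Gaussian random-walk model.
{\em J. Chem. Phys.}, 62:999--1005, 1975.

\bibitem[JKO98]{JKO}
R. Jordan, D. Kinderlehrer, and F. Otto.
The variational formulation of the Fokker--Planck equation.
{\em SIAM J. Math. Anal.}, 29:1--17, 1998.

\bibitem[JM08]{JM}
A. J\"ungel and D. Matthes.
The Derrida--Lebowitz--Speer--Spohn equation: existence, nonuniqueness, and decay rates of the solutions.
{\em SIAM J. Math. Anal.}, 39:1996--2015, 2008.

\bibitem[KW19]{KW}
D. Karmakar and G. Wolansky.
On Patlak--Keller--Segel system for several populations: a gradient flow approach.
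{\em J. Differential Equations}, 267, 2019.

\bibitem[LZ88]{LZ}
T. J. Lyons and W. Zheng.
A crossing estimate for the canonical process on a Dirichlet space and a tightness result.
{\em Ast\'erisque}, 157--158:249--271, 1988.

\bibitem[MMS09]{MMS}
D. Matthes, R. J. McCann, and G. Savar\'e.
A family of nonlinear fourth order equations of gradient flow type.
{\em Comm. Partial Differential Equations}, 34:1352--1397, 2009.

\bibitem[MS94]{MS}
M. W. Matsen and M. Schick.
Stable and unstable phases of a diblock copolymer melt.
{\em Phys. Rev. Lett.}, 72:2660--2663, 1994.

\bibitem[MVF97]{MVF}
N. M. Maurits, B. A. C. van Vlimmeren, and J. G. E. M. Fraaije.
Mesoscopic phase separation dynamics of compressible copolymer melts.
{\em Phys. Rev. E}, 56:816--825, 1997.

\bibitem[OE97]{OE}
F. Otto and W. E.
Thermodynamically driven incompressible fluid mixtures.
{\em J. Chem. Phys.}, 107:10177--10184, 1997.

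\bibitem[Pin19]{Pin}
O. Pinaud.
The quantum drift-diffusion model: existence and exponential convergence to the equilibrium.
{\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 36:811--836, 2019.

\bibitem[Pis86]{Pis}
G. Pisier.
Probabilistic methods in the geometry of Banach spaces.
In {\em Probability and analysis}, Lecture Notes in Math. 1206, pages 167--241. Springer, 1986.

\bibitem[QS17]{QS}
S. Qi and F. Schmid.
Dynamic density functional theories for inhomogeneous polymer systems compared to Brownian dynamics simulations.
{\em Macromolecules}, 50:9831--9845, 2017.

\bibitem[RS06]{RS}
R. Rossi and G. Savar\'e.
Gradient flows of non convex functionals in Hilbert spaces and applications.
{\em ESAIM Control Optim. Calc. Var.}, 12:564--614, 2006.

\bibitem[San15]{San}
F. Santambrogio.
{\em Optimal transport for applied mathematicians}.
Birkh\"auser, Cham, 2015.

\bibitem[ST09]{ST}
W. Schachermayer and J. Teichmann.
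Characterization of optimal transport plans for the Monge--Kantorovich problem.
{\em Proc. Amer. Math. Soc.}, 137:519--529, 2009.

\end{thebibliography}

\end{document}
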